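\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\title[On the codimension of weighted complete intersections]{On the codimension of\\ weighted complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\OO}{\mathcal O}
\newcommand{\PPP}{\mathbb P}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\bA}{{\mathbb A}}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Div}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{setup}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

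\begin{abstract}
We extend the Chen--Chen--Chen bound on the codimension of a weighted complete intersection from quasismooth to semi-log canonical singularities, where it is optimal for every amplitude. This proves Iano-Fletcher's codimension conjecture with no quasismoothness assumption. We also sharpen the bound, prove finiteness of the families of given nonnegative amplitude, and find the exact maximal codimension in the quasismooth case for every amplitude and every dimension at least $129$.
\end{abstract}

\maketitle

\section{\bf Introduction}

Many of the known canonical and Fano varieties are complete intersections in weighted projective space. On the evidence of his lists of threefolds, Iano-Fletcher predicted that only a few equations are ever involved.

\begin{conj}[{\cite[Conjecture~18.19]{Fletcher}}]\label{conjcod}
Let $X$ be a threefold weighted complete intersection of codimension $c$.
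\begin{itemize}
\item[(1)] If $X$ is canonically embedded, then $c\le5$.
\item[(2)] If $X$ is an anticanonically embedded $\bQ$-Fano threefold, then $c\le3$.
\end{itemize}
\end{conj}

Let $X=X_{d_1,\dots,d_c}\subset\PPP(a_0,\dots,a_n)$ be a weighted complete intersection (w.c.i.) with $a_0\le\dots\le a_n$, which is not an intersection with a linear cone. Write $m=n-c$ for its dimension and $\alpha=\sum d_j-\sum a_i$ for its amplitude. J.-J.~Chen, J.~A.~Chen and M.~Chen \cite[Theorem~1.3]{CCC} proved that, if $X$ is quasismooth, then
\begin{equation}\label{bound}
c\le\begin{cases} m+\alpha+1&\text{if }\alpha\ge0,\\ m&\text{if }\alpha<0.\end{cases}
\end{equation}
This gives Conjecture~\ref{conjcod} for threefolds with terminal quotient singularities. They left the removal of that assumption as an open problem \cite[\S3]{CCC}.

Our first theorem solves this problem in all dimensions. Its inequality \eqref{top} strengthens \eqref{bound} in the quasismooth case as well. We write lc, slc and klt for log canonical, semi-log canonical and Kawamata log terminal.

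\begin{thm}\label{cod}
Assume that $X$ is well formed and slc, or that $X$ is quasismooth. If $c\ge m+1$, then
\begin{equation}\label{top}
\alpha\ge a_{2m+2}+a_{2m+3}+\dots+a_n,
\end{equation}
the sum of the $c-m-1$ largest weights. In particular, \eqref{bound} holds.
\end{thm}

\begin{cor}\label{corF}
Conjecture~\ref{conjcod} holds for all threefolds with canonical, or even slc, singularities.
\end{cor}

For each $m\ge2$ and each $\alpha$, the bound \eqref{bound} is attained by a klt variety. One non-lc point is enough to destroy any bound in terms of $m$ and $\alpha$. These examples, and the cases of equality in \eqref{top}, are given in Section~3.

With the codimension under control, one can ask for finiteness of the families. For quasismooth varieties this is due to Johnson and Koll\'ar \cite{JK} in codimension one and to J.-J.~Chen \cite{Chen} in general.

\begin{thm}\label{finite}
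Fix $m\ge1$ and $\alpha\ge0$. Consider well formed w.c.i.\ of dimension $m$ and amplitude $\alpha$ that are lc if $\alpha>0$ and klt if $\alpha=0$. Only finitely many tuples $(a_0,\dots,a_n;d_1,\dots,d_c)$ occur among them.
\end{thm}

It remains to ask whether \eqref{bound} is optimal among quasismooth varieties. Intersections of quadrics show that it is when $\alpha\ge-1$. For smooth well formed Fano w.c.i., Przyjalkowski and Shramov \cite{PS} proved the stronger bound $c\le m+\alpha+1$. For quasismooth ones the answer lies in between.

\begin{thm}\label{exact}
Let $m\ge129$. The largest codimension of a well formed quasismooth w.c.i.\ of dimension $m$ and amplitude $\alpha$ is exactly
$$
\begin{cases}
m+\alpha+1&\text{if }\alpha\ge-2,\\
m-1&\text{if }\alpha=-3\text{ or }-4,\\
m-2&\text{if }\alpha\le-5.
\end{cases}
$$
\end{thm}

The formula fails for $m=2,3$. We do not determine the quasismooth maximum for $\alpha\le-2$ and $4\le m\le128$ (see Remark~\ref{small}).

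The argument has two parts. Both start from the largest number $A$ such that $X$ meets the stratum on which all coordinates of weight less than $A$ vanish.

In Part~I, the maximality of $A$ bounds the weights above $A$ in terms of the degrees above $2A$. The weights below $A$ are compared with the degrees below $2A$ through one monomial valuation, which takes the place of the Jacobian matrix used in \cite{Fletcher,CCC}. For $\alpha\le0$ the resulting bound is close to the familiar fact that an lc complete intersection singularity of dimension $d$ has embedding dimension at most $2d$. For $\alpha>0$ that fact does not apply, since the vertex of the affine cone is not lc.

In Part~II, $X$ is quasismooth and Fano, and $c$ is close to $m$. We show that almost all weights equal $A$, that almost all degrees equal $2A$, and that $A$ divides every degree. The possible amplitudes are then found by an elementary calculation with fractions.

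Section~2 fixes the notation and records the one consequence of log canonicity that we use. Theorems~\ref{cod} and~\ref{finite} are proved in Sections~3 and~4. Section~5 contains the structure theorem for large codimension, and Section~6 deduces Theorem~\ref{exact}.

\section{\bf Background material}

We work over $\CC$. See \cite{Dol,Fletcher} for weighted projective spaces and \cite{KM,Kol} for singularities.

\begin{setup}{\bf Notation and conventions.}
\begin{itemize}
\item[(1)] The space $\PPP=\PPP(a_0,\dots,a_n)$ is always {\em well formed}, that is, any $n$ of the weights have greatest common divisor $1$. The coordinate $x_i$ has weight $a_i$.

\item[(2)] A w.c.i.\ is $X=\Proj R$, where $R=\CC[x_0,\dots,x_n]/(f_1,\dots,f_c)$ and the $f_j$ form a regular sequence of weighted homogeneous polynomials of degrees $d_j$. They need not be general. We assume $a_0\le\dots\le a_n$, $d_1\le\dots\le d_c$ and $m=n-c\ge1$.

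\item[(3)] We always assume that {\em no $f_j$ has a linear term}. This follows from the usual condition that $X$ is not an intersection with a linear cone, namely $d_j\ne a_i$ for all $i,j$.

\item[(4)] Put $C=\Spec R\subset\bA^{n+1}$ and $C^*=C\setminus\{0\}$. We call $X$ {\em quasismooth} if $C^*$ is smooth, and {\em well formed} if $X\cap\Sing\PPP$ has codimension at least $2$ in $X$. In the latter case $\omega_X\cong\OO_X(\alpha)$. A canonical (resp.\ anticanonical) embedding is a well formed one with $\alpha=1$ (resp.\ $\alpha=-1$).

\item[(5)] Put $k=m+1-c$, so that there are $n+1=2c+k$ variables. For a real number $y$, put $y_+=\max\{y,0\}$.
\end{itemize}
\end{setup}

\begin{lem}\label{cone}
If $X$ is well formed and slc (resp.\ lc, klt), then $C^*$ is slc (resp.\ lc, klt).
\end{lem}

\begin{proof}
Let $V_i=C\cap\{x_i=1\}$. The action of $\CC^*$ gives an \'etale surjection $\CC^*\times V_i\to C\cap\{x_i\ne0\}$, so it suffices to treat $V_i$. The chart $X\cap\{x_i\ne0\}$ is the quotient of $V_i$ by the $a_i$-th roots of unity. These act freely away from $\Sing\PPP$, so the quotient map is \'etale in codimension one. As $V_i$ is Cohen--Macaulay, it is normal (resp.\ demi-normal) when $X$ is. Now apply \cite[Proposition~5.20]{KM}, in the slc case to the normalizations with their conductors.
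\end{proof}

If $C^*$ is normal, then $R$ is a normal domain, since it is graded and Cohen--Macaulay of dimension at least $2$.

\begin{setup}\label{ioa}{\bf Inversion of adjunction.}
Let $P\in C$, and let $D_j=\Div(f_j)$ in $\bA^{n+1}$. We use the following two statements.
\begin{itemize}
\item[(1)] Suppose that $C$ is normal at $P$. Let $\Delta$ be an effective $\bQ$-divisor on $\bA^{n+1}$ whose support does not contain $C$ near $P$. If $(C,\Delta|_C)$ is lc near $P$, then so is $(\bA^{n+1},\Delta+\sum D_j)$.
\item[(2)] If $C$ is slc near $P$, then $(\bA^{n+1},\sum D_j)$ is lc near $P$.
\end{itemize}
The first is Kawakita's theorem \cite{Kaw}, applied to one equation at a time. The second is \cite[Theorem~4.54]{Kol}, applied to the flat morphism $(f_1,\dots,f_c)\colon\bA^{n+1}\to\bA^c$.
\end{setup}

Let $w=(w_0,\dots,w_n)$ be a vector of nonnegative integers. We write $w(f)$ for the least value of $\sum u_iw_i$ over the monomials $\prod x_i^{u_i}$ of $f$.

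\begin{lem}\label{val}
Suppose that $C^*$ is slc and meets the subspace defined by the $x_i$ with $w_i>0$. Then
$$\sum_{j}w(f_j)\le\sum_iw_i.$$
The inequality is strict if $C^*$ is klt and $w\ne0$.
\end{lem}

\begin{proof}
We may assume $w\ne0$. Then $w$ is a monomial valuation on $\bA^{n+1}$, a positive multiple of a divisorial one, with log discrepancy $\sum w_i$. Its centre is the given subspace, which contains a point $P\in C^*$. By \ref{ioa}(2), the pair $(\bA^{n+1},\sum D_j)$ is lc near $P$, hence at the generic point of the centre. This gives the inequality.

If $C^*$ is klt, choose $p$ with $w_p>0$. The element $x_p$ of the domain $R$ is nonzero, because the $f_j$ have no linear terms. Apply \ref{ioa}(1) with $\Delta=\varepsilon\Div(x_p)$ and $0<\varepsilon\ll1$. We get $\sum w(f_j)+\varepsilon w_p\le\sum w_i$.
\end{proof}

\begin{setup}{\bf Weights and degrees.}
For a set $I$ of indices (or of variables), let $\Pi_I\subset\bA^{n+1}$ be the subspace where all the other variables vanish. Put $\rho(I)=\dim(C\cap\Pi_I)$. By Krull's theorem,
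\begin{equation}\label{krull}
\rho(I)\ge|I|-\#\{j\mid f_j|_{\Pi_I}\ne0\}.
\end{equation}
For real $t>0$, put $\rho_t=\rho(\{i\mid a_i\ge t\})$. This is a nonincreasing, left continuous step function. It equals $m+1$ for $t\le a_0$ and $0$ for $t>a_n$. Hence
$$A:=\max\{t\mid\rho_t\ge1\}$$
exists and is one of the weights. Define
\begin{gather*}
F(t)=\sum_i(t-a_i)_+-\sum_j(2t-d_j)_+,\\
G(t)=\sum_i(a_i-t)_+,\qquad D(t)=\sum_j(d_j-2t)_+.
\end{gather*}
From $y=y_+-(-y)_+$ and $n+1=2c+k$ we obtain
\begin{equation}\label{identity}
\alpha+kt=F(t)+D(t)-G(t).
\end{equation}
An equation of degree less than $2t$ has no monomial in the variables of weight at least $t$. So \eqref{krull} gives
\begin{equation}\label{count}
\#\{i\mid a_i\ge t\}\le\#\{j\mid d_j\ge2t\}+\rho_t.
\end{equation}
Integrating, we get
\begin{equation}\label{integral}
G(t)\le\tfrac12D(t)+\int_t^\infty\rho_u\,du,\qquad\text{and so}\quad 2G(A)\le D(A).
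\end{equation}
None of this depends on the singularities of $X$.
\end{setup}

\section{\bf Part I--1: Semi-log canonical w.c.i.}

\begin{prop}\label{key}
If $C^*$ is slc, then $F(A)\ge0$ and
\begin{equation}\label{keyineq}
\alpha+kA\ge F(A)+\tfrac12D(A)\ge F(A)+G(A).
\end{equation}
If $C^*$ is klt and $A>a_0$, then $F(A)>0$.
\end{prop}

\begin{proof}
Take $w_i=(A-a_i)_+$. Since $\rho_A\ge1$, Lemma~\ref{val} applies to $w$. Each monomial of $f_j$ is divisible by some product $x_px_q$, possibly with $p=q$. Then $a_p+a_q\le d_j$, so
$$w_p+w_q\ge2A-a_p-a_q\ge2A-d_j.$$
Thus $w(f_j)\ge(2A-d_j)_+$ and
$$F(A)\ge\sum_iw_i-\sum_jw(f_j)\ge0.$$
The last inequality is strict if $C^*$ is klt and $A>a_0$. Finally, \eqref{keyineq} follows from \eqref{identity} and \eqref{integral}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cod}]
In both cases $C^*$ is slc, by Lemma~\ref{cone} or by definition. Let $c\ge m+1$. There are $-k=c-m-1$ indices $i$ with $2m+2\le i\le n$. Proposition~\ref{key} gives
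\begin{equation}\label{chain}
\alpha\ge-kA+G(A)\ge\sum_{i=2m+2}^n\bigl(A+(a_i-A)\bigr)=\sum_{i=2m+2}^na_i.
\end{equation}
In particular $\alpha\ge c-m-1\ge0$ whenever $c\ge m+1$, which is \eqref{bound}.
\end{proof}

Corollary~\ref{corF} is the case $m=3$, $\alpha=\pm1$. We next describe the extremal cases.

\begin{cor}\label{equality}
Let $C^*$ be slc and $c\ge m+1$.
\begin{enumerate}
\item If $C^*$ is klt, then equality holds in \eqref{top} if and only if $a_0=\dots=a_{2m+1}$ and $d_j=2a_{j+m}$ for all $j$.
\item Let $c=m+\alpha+1$. If $\alpha>0$, or if $\alpha=0$ and $C^*$ is klt, then $X$ is an intersection of $c$ quadrics in $\PPP^n$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) The conditions imply equality by direct computation. Conversely, equality in \eqref{top} forces equality throughout \eqref{keyineq} and \eqref{chain}, and $F(A)=0$. Hence $A=a_0$, and \eqref{chain} gives $a_i=A$ for $i\le2m+1$. Since $D(A)=2G(A)$, equality holds in \eqref{count} for all $t>A$. So the degrees greater than $2A$ are the doubles of the weights greater than $A$, with multiplicity. The other degrees are at least $2a_0$, hence equal to $2A$.

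(2) If $\alpha>0$, the right side of \eqref{top} has $\alpha$ terms, so $a_n=1$. If $\alpha=0$, all weights are equal by (1), so again $a_n=1$. In both cases $\sum(d_j-2)=\alpha+k=0$, and every $d_j$ equals $2$.
\end{proof}

For example, a canonically embedded slc threefold of codimension $5$ is an $X_{2,2,2,2,2}\subset\PPP^8$. The quasismooth case of this statement is in \cite[\S7]{CCC}.

\begin{exmp}\label{ex1}
Let $s\ge0$, and let $b_1,\dots,b_s$ be any positive integers. In $\PPP(1^{2m+2},b_1,\dots,b_s)$, take $m+1$ general quadrics in the first $2m+2$ variables $x$. Add the equations $y_i^2=g_i(x)$, with $g_i$ general of degree $2b_i$. The resulting $X$ is smooth and well formed, with $c=m+1+s$ and $\alpha=\sum b_i$. So \eqref{top} is sharp whatever the largest weights are. Taking all $b_i=1$ shows that \eqref{bound} is sharp for $\alpha\ge0$.
\end{exmp}

\begin{exmp}\label{ex2}
Let $m\ge2$ and $e\ge1$. Consider the equations
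$$x_1y_1=z^2,\quad\dots,\quad x_my_m=z^2,$$
where $x_1$ has weight $1$, $y_1$ has weight $2e-1$, and all other variables have weight $e$. Then $c=m$ and $\alpha=-e$.

The open set $z\ne0$ of $C$ is a torus of dimension $m+1$. Its complement has dimension $m$, and $C$ is smooth at the generic points of that complement. So $C$ is a normal toric complete intersection. The locus $\Sing\PPP$ lies in the union of $\{x_1=y_1=0\}$ and a point, and this union meets $X$ in codimension at least $2$. Hence $X$ is a well formed $\bQ$-Gorenstein toric variety, and in particular it is klt. So \eqref{bound} is sharp for every $\alpha<0$.
\end{exmp}

\begin{exmp}\label{ex3}
Let $m\ge2$, and let $Y\subset\PPP^{m+c-1}$ be a smooth intersection of $c$ quadrics. For $a\ge3$, the same equations define a cone $X\subset\PPP(1^{m+c},a)$ of dimension $m$. It is normal, well formed and smooth away from its vertex, and $\alpha=c-m-a$. So, with $m$ and $\alpha$ fixed, $c$ can be arbitrarily large.

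The vertex is resolved by one divisor, a copy of $Y$ with normal bundle $\OO_Y(-a)$. Its discrepancy is $-1-(c-m)/a$. Taking $a\gg c>m$, we find violations of \eqref{bound} with this discrepancy as close to $-1$ as we like.
\end{exmp}

\section{\bf Part I--2: Finiteness of the families}

As in \cite{CCC,Chen}, we first bound the numbers $\delta_j=d_j-a_{j+m}$, and then $a_n$. Those papers use quasismoothness at both stages. Here the first stage rests on effective birationality and the second on Lemma~\ref{val}.

\begin{proof}[Proof of Theorem~\ref{finite}]
By Theorem~\ref{cod} we may fix $c$. Since $X$ is normal and well formed, there is an ample Weil divisor $H$ with $K_X\sim\alpha H$ and $R=\bigoplus_{l\ge0}H^0(X,lH)$.

For an $m$-dimensional lc projective variety with $K_X$ ample, a multiple of $K_X$ depending only on $m$ defines a birational map \cite[Theorem~1.3]{HMX}. The same holds for any big Weil divisor on an $m$-dimensional klt projective variety with $K_X\sim0$ \cite[Corollary~1.4]{Bir}. So $|lH|$ is birational for some $l=l(m,\alpha)$. Therefore the subring $R'\subset R$ generated by the variables of weight at most $l$ has dimension $m+1$. In particular $a_m\le l$.

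\medskip\noindent{\bf Step 1.} {\em If $a_{j+m}>l$, then $\delta_j>0$.}

Otherwise $d_j\le a_{j+m}$, so $f_1,\dots,f_j$ involve only $x_0,\dots,x_{j+m-1}$. The ring $\CC[x_0,\dots,x_{j+m-1}]/(f_1,\dots,f_j)$ has dimension $m$. Its image in $R$ contains $R'$, which is a contradiction.

It follows that $\delta_j>-l$ for all $j$. Since
$$\sum_j\delta_j=\alpha+a_0+\dots+a_m\le\alpha+(m+1)l,$$
every $\delta_j$ is at most $K:=\alpha+(m+1+c)l$.

\medskip\noindent{\bf Step 2.} {\em We have $a_n\le2cK$.}

Suppose not. Then $a_n-a_m>cK$, so there is a largest index $p\ge m+1$ with $a_p-a_{p-1}>K$. We have $a_p>l$ and $a_p\ge a_n-(c-1)K$. Hence $2a_p>a_n+K\ge d_c$.

If $j+m<p$, then $d_j\le a_{p-1}+K<a_p$, so $f_j$ does not involve $x_p,\dots,x_n$. If $j+m\ge p$, then $a_p<d_j<2a_p$ by Step~1, so each monomial of $f_j$ is at most linear in $x_p,\dots,x_n$. There are $n-p+1$ equations of the second kind.

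Put $w_i=a_i$ for $i<p$ and $w_i=a_i-a_p$ for $i\ge p$. Then $w(f_j)=d_j$ for equations of the first kind, and $w(f_j)\ge d_j-a_p>0$ for those of the second kind. As $w_p=0$, the $x_p$-axis lies in $C$, so Lemma~\ref{val} applies. But
$$\sum_jw(f_j)-\sum_iw_i\ge\sum_jd_j-\sum_ia_i=\alpha.$$
This contradicts Lemma~\ref{val}, both when $\alpha>0$ and when $\alpha=0$ and $X$ is klt.

\medskip
Thus all weights and degrees are at most $(2c+1)K$.
\end{proof}

\begin{rem}
For $\alpha=0$, klt cannot be weakened to lc. Let $m\ge2$, and let $g,h$ be general forms in $x_0,\dots,x_m$ of degrees $m+1$ and $a+m+1$. The hypersurface $yg+h=0$ in $\PPP(1^{m+1},a)$ has $\alpha=0$. Its only singularity is a quotient of an ordinary $(m+1)$-fold point in $\bA^{m+1}$. It is therefore lc for every $a$.
\end{rem}

\section{\bf Part II--1: Quasismooth Fano w.c.i.\ of large codimension}

In this section $X$ is quasismooth and $\alpha<0$, so $k\ge1$ by Theorem~\ref{cod}.

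We call $x_i$ a {\em partner} of $f_j$ along $I$ if $\partial f_j/\partial x_i$ does not vanish identically on $\Pi_I$. The following lemma is a version of the Jacobian arguments in \cite[\S8]{Fletcher} and \cite[Proposition~3.1]{CCC}.

\begin{lem}\label{partner}
If $\rho(I)\ge1$, then any $r\ge1$ of the equations have altogether at least $r+\rho(I)-1$ partners along $I$.
\end{lem}

\begin{proof}
Let $q$ be the number of partners. The corresponding $r\times q$ block of the Jacobian matrix has rank $r$ at every nonzero point of $C\cap\Pi_I$, so $q\ge r$. The block vanishes at the origin, which lies on every component of $C\cap\Pi_I$. The locus where an $r\times q$ matrix has rank less than $r$ has codimension at most $q-r+1$ at each of its points \cite{EN}. Hence $\rho(I)\le q-r+1$.
\end{proof}

\begin{thm}\label{structure}
Suppose that $c\ge64k$. Then there is a weight $b$ with the following properties.
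\begin{enumerate}
\item Fewer than $16k$ weights differ from $b$, and fewer than $8k$ degrees differ from $2b$.
\item We have $d_j=e_jb$, with integers $e_j\ge2$ such that $\sum(e_j-2)<2k$.
\item If no monomial in the variables of $I$ has degree $b$, then $\rho(I)=0$.
\end{enumerate}
\end{thm}

\begin{proof}
{\bf Step 1.} {\em We have $d_1>15A/8$.}

Put $\mu(y)=\#\{i\mid a_i\le y\}$ and $\nu(y)=\#\{j\mid d_j\le y\}$. Let $0<t\le A$. Along the variables of weight at least $t$, a partner of $f_j$ has weight at most $d_j-t$. So Lemma~\ref{partner} gives
\begin{equation}\label{munu}
\mu(y)\ge\nu(t+y)+\rho_t-1\qquad\text{whenever }\nu(t+y)\ge1.
\end{equation}
Taking $t=A$ and $y=d_j-A$, we get $d_j\ge A+a_{j-1}$. In particular all degrees exceed $t$, so
\begin{equation}\label{Fint}
F(t)=\int_0^t\bigl(\mu(y)-\nu(t+y)\bigr)\,dy.
\end{equation}
The integrand is nonnegative by \eqref{munu}.

Now put $\sigma=16k$. Let $t$ be the largest number with $\rho_t\ge\sigma+1$, and put $\eta=A-t\ge0$. By \eqref{munu} and \eqref{Fint},
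$$F(t)\ge\sigma(2t-d_1).$$
Since $\rho_u\le\sigma$ for $u>t$, \eqref{integral} gives $D(t)\ge2G(t)-2\sigma\eta$. Then \eqref{identity} and $\alpha<0$ give
$$F(t)<kt-G(t)+2\sigma\eta.$$
Summing the inequalities $d_j\ge A+a_{j-1}$ and using $\sum d_j<\sum a_i$, we find
$$cA<a_c+\dots+a_n\le(c+k)t+G(t).$$
That is, $G(t)>c\eta-kt$. As $c\ge4\sigma$, these estimates combine to give
$$\sigma(2t-d_1)<2kt-(c-2\sigma)\eta\le2kA-2\sigma\eta.$$
Hence $\sigma(2A-d_1)<2kA$, as required.

\medskip\noindent{\bf Step 2.} {\em Good variables and good equations.}

Call $x_i$ {\em good} if $a_i>3A/4$, and call $f_j$ {\em good} if $d_j\le9A/4$. Let $s$ and $s'$ be the numbers of variables and of equations that are not good, and put $z=s+s'$. By Step~1 and \eqref{Fint},
$$F(A)\ge\int_0^{7A/8}\mu(y)\,dy\ge\frac{sA}8.$$
Also $D(A)\ge s'A/4$. Thus \eqref{keyineq} gives $kA>zA/8$, that is,
$$z<8k.$$

If a monomial of a good equation involves only good variables, then it is quadratic. Together with Lemma~\ref{partner} and \eqref{krull}, this gives two rules for a set $I$ of good variables.
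\begin{itemize}
\item[(a)] A good partner along $I$ of a good equation $f_j$ has weight $d_j-a_p$ for some $p\in I$. If $\rho(I)\ge1$, then any $r\ge1$ good equations have at least $r+\rho(I)-1-s$ good partners along $I$.
\item[(b)] We have $\rho(I)\ge|I|-s'-r$, where $r$ is the number of good equations whose degree is $a_p+a_q$ for some $p,q\in I$.
\end{itemize}
Let $d'$ and $d''$ be the least and the greatest degree of a good equation. Write $I_{\le y}$ for the set of good variables of weight at most $y$, and define $I_{<y}$, $I_{\ge y}$, $I_{>y}$ likewise.

\begin{claim}\label{pingpong}
If $2y<d''$, then $\rho(I_{\le y})\le21k$. If $2y>d'$, then $\rho(I_{\ge y})\le21k$.
\end{claim}

Suppose that $2y<d''$ and $\rho(I_{\le y})>21k$. Put
$$I_0=I_{\le y},\qquad I_1=I_{\ge d''-y},\qquad I_2=I_{\le y-d''+d'}.$$
A sum of two weights from $I_1$ is greater than $d''$, and a sum of two weights from $I_2$ is less than $d'$. So (b) gives $\rho(I_1)\ge|I_1|-s'$ and $\rho(I_2)\ge|I_2|-s'$.

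The good partners along $I_0$ of an equation of degree $d''$ lie in $I_1$. The good partners along $I_1$ of an equation of degree $d'$ lie in $I_2$. Applying (a) twice, we get
$$\rho(I_1)\ge\rho(I_0)-z>0,\qquad\rho(I_2)\ge\rho(I_0)-2z>0.$$

Now apply (a) to all $c-s'$ good equations. Their good partners along $I_1$ lie in $I_0$, and their good partners along $I_2$ lie in $I_1$. Since $I_0$ and $I_1$ are disjoint,
\begin{align*}
2c+k\ge|I_0|+|I_1|&\ge2(c-z-1)+\rho(I_1)+\rho(I_2)\\
&\ge2c+2\rho(I_0)-5z-2.
\end{align*}
Hence $2\rho(I_0)\le5z+k+2<42k$, a contradiction. The second assertion is proved in the same way, since (a) and (b) are unchanged when the order on weights and degrees is reversed. This proves the claim.

\medskip\noindent{\bf Step 3.} {\em Proof of (1).}

Suppose that $d'<d''$. Claim~\ref{pingpong} applies to both $I_{\le d'/2}$ and $I_{>d'/2}$. These sets partition the good variables, and no equation is counted in (b) for both of them. So
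$$42k\ge(2c+k-s)-2s'-(c-s')=c+k-z>57k,$$
which is absurd. Thus all good equations have the same degree, say $2b$.

By (b) and Claim~\ref{pingpong}, each of $I_{<b}$ and $I_{>b}$ has at most $21k+s'<29k$ elements. If $\rho(I_{<b})\ge1$, then (a), applied to all good equations, gives $|I_{>b}|\ge c-z>56k$. This is impossible, so $\rho(I_{<b})=0$, and then $|I_{<b}|\le s'$ by (b). Symmetrically, $|I_{>b}|\le s'$. Hence at most $s+2s'<16k$ weights differ from $b$. This proves (1), and shows that $b$ is a weight.

\medskip\noindent{\bf Step 4.} {\em Proof of (2) and (3).}

Let $B$ be the set of variables of weight $b$. By (1) and \eqref{krull}, $\rho(B)>c+k-16k>16k$. So, by Lemma~\ref{partner}, every $f_j$ has a partner along $B$ that belongs to $B$. Thus $f_j$ contains a monomial in the variables of $B$, and $d_j=e_jb$ with $e_j\ge2$.

Next suppose $\rho(I)\ge1$. The equations of degree $2b$ have more than $56k$ partners along $I$, so one of these partners lies in $B$. The corresponding derivative has degree $b$ and is nonzero on $\Pi_I$. This proves (3).

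Finally, (3) applies to the set of variables of weight greater than $b$, and $\rho(B)\ge1$. Hence $A=b$. Now \eqref{keyineq} gives $D(b)<2kb$, which is the inequality in (2).
\end{proof}

\section{\bf Part II--2: The optimal bound in the quasismooth case}

We begin with the arithmetic. Put
$$\mathcal S=\Bigl\{1-\frac2p\Bigm|p\ge3\Bigr\}\cup\Bigl\{2-\frac3p\Bigm|p\ge3\Bigr\},$$
where $p$ runs over the integers. The four smallest elements of $\mathcal S$ are $\frac13,\frac12,\frac35,\frac23$. The elements less than $1$ are exactly those of the first set.

\begin{lem}\label{arith}
Let $\gamma_1\le\dots\le\gamma_r$ be elements of $\mathcal S$ with sum $\Gamma$, where $r\ge0$. Let $b$ be the least common multiple of their denominators. Assume that omitting any one of the $\gamma_i$ does not change this least common multiple.
\begin{enumerate}
\item If $\Gamma<1$, then either $r=0$, or $r=2$ and $\gamma_1=\gamma_2=\frac13$.
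\item If $\Gamma<2$, then $b(2-\Gamma)\le4$.
\end{enumerate}
\end{lem}

\begin{proof}
If $r\le1$, then $b=1$. If $r=2$, then both denominators equal $b$. In (1) we have $r\le2$, and $r\ne1$ since $\gamma_1$ is not an integer. If $r=2$, then $\gamma_1=\frac13$, and so $\gamma_2=\frac13$.

In (2) we have $r\le5$, and the case $r\le1$ is clear.

\medskip\noindent{\bf Case 1.} $r=2$.

If $\gamma_2<1$, then $b(1-\gamma_i)\le2$ for $i=1,2$, and we add these. Otherwise $b(2-\Gamma)<b(2-\gamma_2)\le3$.

\medskip\noindent{\bf Case 2.} $r=3$.

Here $\gamma_1\in\{\frac13,\frac12,\frac35\}$ and $\gamma_2=1-\frac2p$ for some $p$. These two numbers determine $b$, and
$$0<2-\Gamma\le\frac4p-\gamma_1.$$
If $\gamma_1=\frac35$, then $(p,b)=(5,5)$ or $(6,15)$, and $b(2-\Gamma)\le1$. If $\gamma_1=\frac12$, then $p\ge4$ and $b\le2p$, so $b(2-\Gamma)\le8-p\le4$.

Let $\gamma_1=\frac13$. Then $b\le3p$, so $b(2-\Gamma)\le12-p$, which settles $p\ge8$. For $p=3,4,6$ we have $b=3,6,3$, and $b(2-\Gamma)$ is at most $3,4,1$ respectively. For $p=5,7$ we have $b=3p$. The hypothesis on $b$ then forces $\gamma_3$ to have denominator $3p$. So $\gamma_3\ge1-\frac2{3p}$, and $b(2-\Gamma)\le8-p\le3$.

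\medskip\noindent{\bf Case 3.} $r=4$.

Since $\gamma_1+\gamma_2+2\gamma_3<2$, the triple $(\gamma_1,\gamma_2,\gamma_3)$ is one of
$$\bigl(\tfrac13,\tfrac13,\tfrac13\bigr),\quad\bigl(\tfrac13,\tfrac13,\tfrac12\bigr),\quad\bigl(\tfrac13,\tfrac13,\tfrac35\bigr),\quad\bigl(\tfrac13,\tfrac12,\tfrac12\bigr).$$
Correspondingly $b=3,6,15,6$, and $2-\Gamma$ is at most $\frac23,\frac13,\frac2{15},\frac16$. So $b(2-\Gamma)\le2$.

\medskip\noindent{\bf Case 4.} $r=5$.

Here $\gamma_1=\dots=\gamma_4=\frac13$, so $b=3$ and $b(2-\Gamma)\le1$.
\end{proof}

\begin{thm}\label{twocases}
Let $X$ be quasismooth with $\alpha<0$.
\begin{enumerate}
\item If $c=m\ge64$, then $X$ is either $X_{2,\dots,2}\subset\PPP^{2m}$ or $X_{6,\dots,6}\subset\PPP(2,2,3^{2m-1})$. In both cases $\alpha=-1$.
\item If $c=m-1\ge128$, then $\alpha\ge-4$.
\end{enumerate}
\end{thm}

\begin{proof}
We have $k=1$ or $2$, and Theorem~\ref{structure} applies. In particular every $e_j$ is at most $5$. Put $q_i=a_i/b$. Then
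\begin{equation}\label{Gamma}
-\alpha=b(k-\Gamma),\qquad\text{where }\ \Gamma=\sum_j(e_j-2)+\sum_i(1-q_i).
\end{equation}
So $\Gamma<k\le2$. We shall write $\Gamma$ as a sum of elements of $\mathcal S$.

Call $x_i$ {\em ordinary} if $q_i=2/p$ for some integer $p\ge2$. If $x_i$ is not ordinary, then no power of it has degree $b$. By Theorem~\ref{structure}(3), some $f_j$ contains a monomial $x_i^p$. So $q_i=e/p$ with $p\ge2$ and $e\in\{3,4,5\}$. For each such $e$, let $J_e$ be the set of non-ordinary variables for which $q_i$ has this form. We claim that
\begin{equation}\label{match}
|J_e|\le\#\{j\mid e_j=e\}.
\end{equation}

For $e=3$ or $5$, each $q_i$ with $x_i\in J_e$ has positive $e$-adic valuation. So a monomial in these variables cannot have degree $e'b$ with $e'\in\{1,\dots,5\}$ and $e'\ne e$.

For $e=4$, each such $q_i$ is either $2$, or $4/p$ with $p$ odd. Considering $2$-adic valuations, a monomial in these variables cannot have degree $b$, $3b$ or $5b$. If it has degree $2b$, then it contains a variable with $q_i=2$, so it is linear and occurs in no equation.

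In every case $\rho(J_e)=0$ by Theorem~\ref{structure}(3), and only equations with $e_j=e$ can be nonzero on $\Pi_{J_e}$. Now \eqref{match} follows from \eqref{krull}.

We can therefore pair each non-ordinary variable with an equation of its own, in such a way that $q_i=e_j/p$ with $p\ge2$ and $e_j\ge3$. The nonzero contributions to $\Gamma$ are then as follows:
\begin{itemize}
\item $1-2/p$, from an ordinary variable with $p\ge3$;
\item $e-1-e/p$, from a pair;
\item $e-2$, from an unpaired equation with $e_j=e\ge3$.
\end{itemize}
All of them are positive, so each is less than $2$. An unpaired equation thus contributes $1$. A pair with $e=3$ contributes $\frac12$, or $2-\frac3p$ with $p\ge4$. A pair with $e=4$ contributes $1$ or $\frac53$, and a pair with $e=5$ contributes $\frac32$. All these numbers lie in $\mathcal S$.

The contribution involving $x_i$ has the same denominator as $q_i$. The remaining contributions and the remaining $q_i$ are integers. Omit one variable, and let $b'$ be the least common multiple of the denominators of the other $q_i$. Then $b'$ divides $b$, and $b/b'$ divides all the other weights. As $\PPP$ is well formed, $b'=b$. So Lemma~\ref{arith} applies to the contributions, with the same $b$.

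For $k=2$, \eqref{Gamma} and Lemma~\ref{arith}(2) give $-\alpha\le4$. For $k=1$, Lemma~\ref{arith}(1) leaves two possibilities. If there are no contributions, then $b=1$ and $X$ is an intersection of quadrics. Otherwise $b=3$, there are two ordinary variables with $q_i=\frac23$, all other $q_i$ equal $1$, and all $e_j$ equal $2$.
\end{proof}

The extremal examples are of Brieskorn--Hamm type.

\begin{exmp}\label{ex4}
Let $c\ge2$ and $b\ge3$, and let $u,v\in\{1,2\}$ be prime to $b$. In $\PPP(u,v,b^{\,m+c-1})$, with $b$ repeated $m+c-1$ times, consider the equations
$$f_j=\sum_{i=0}^n\lambda_i^{\,j-1}x_i^{2b/a_i},\qquad j=1,\dots,c,$$
where the $\lambda_i$ are distinct. Any $c$ columns of the coefficient matrix are independent. So each point of $C^*$ has at least $c+1$ nonzero coordinates, and the Jacobian matrix has rank $c$ there. Moreover $X\cap\Sing\PPP=X\cap\{x_0=x_1=0\}$ has codimension $2$ in $X$. Thus $X$ is quasismooth and well formed, and
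$$\alpha=-(m-1-c)b-u-v.$$
The choice $c=m$, $b=3$, $u=v=2$ gives the second family in Theorem~\ref{twocases}(1).
\end{exmp}

\begin{proof}[Proof of Theorem~\ref{exact}]
The upper bound is Theorem~\ref{cod} for $\alpha\ge-1$. For $\alpha\le-2$ it follows from Theorems~\ref{cod} and~\ref{twocases}.

For $\alpha\ge-2$, the bound is attained by a smooth intersection of $m+\alpha+1$ quadrics in $\PPP^{2m+\alpha+1}$. For $\alpha=-3$ and $-4$, take Example~\ref{ex4} with $c=m-1$, $b=3$, and $(u,v)=(1,2)$ and $(2,2)$ respectively. For $\alpha\le-5$, take it with $c=m-2$, $u=v=1$ and $b=-\alpha-2$.
\end{proof}

\begin{rem}\label{small}
Theorem~\ref{exact} needs some lower bound on $m$. The general members of
$$X_{6,6}\subset\PPP(2,2,3,3,4)\quad\text{and}\quad X_{6,6}\subset\PPP(2,2,3,3,3,4)$$
are quasismooth and well formed. They have $c=2$, with $(m,\alpha)=(2,-2)$ and $(3,-5)$, where the formula would give $c\le1$.

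For every $m\ge4$, the examples above attain the values in Theorem~\ref{exact}. So for $4\le m\le128$ and $\alpha\le-2$, the maximum lies between the stated value and $m$. The constant $64$ in Theorem~\ref{structure} has not been optimized, and we do not know the least dimension from which the formula holds.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Bir} C.~Birkar, {\em Geometry of polarised varieties}, Publ. Math. Inst. Hautes \'Etudes Sci. {\bf 137} (2023), 47--105.

\bibitem{Chen} J.-J.~Chen, {\em Finiteness of Calabi--Yau quasismooth weighted complete intersections}, Int. Math. Res. Not. (2015); arXiv:1209.2491.

\bibitem{CCC} J.-J.~Chen, J.~A.~Chen and M.~Chen, {\em On quasismooth weighted complete intersections}, J. Algebraic Geom. {\bf 20} (2011), 239--262.

\bibitem{Dol} I.~Dolgachev, {\em Weighted projective varieties}, in Group actions and vector fields, Lecture Notes in Math. 956, Springer, 1982, 34--71.

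\bibitem{EN} J.~A.~Eagon and D.~G.~Northcott, {\em Ideals defined by matrices and a certain complex associated with them}, Proc. Roy. Soc. London Ser. A {\bf 269} (1962), 188--204.

\bibitem{HMX} C.~D.~Hacon, J.~McKernan and C.~Xu, {\em ACC for log canonical thresholds}, Ann. of Math. {\bf 180} (2014), 523--571.

\bibitem{Fletcher} A.~R.~Iano-Fletcher, {\em Working with weighted complete intersections}, in Explicit birational geometry of 3-folds, London Math. Soc. Lecture Note Ser. 281, Cambridge Univ. Press, 2000, 101--173.

\bibitem{JK} J.~M.~Johnson and J.~Koll\'ar, {\em Fano hypersurfaces in weighted projective 4-spaces}, Experiment. Math. {\bf 10} (2001), 151--158.

\bibitem{Kaw} M.~Kawakita, {\em Inversion of adjunction on log canonicity}, Invent. Math. {\bf 167} (2007), 129--133.

\bibitem{Kol} J.~Koll\'ar, {\em Families of varieties of general type}, Cambridge Tracts in Math. 231, Cambridge Univ. Press, 2023.

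\bibitem{KM} J.~Koll\'ar and S.~Mori, {\em Birational geometry of algebraic varieties}, Cambridge Tracts in Math. 134, Cambridge Univ. Press, 1998.

\bibitem{PS} V.~Przyjalkowski and C.~Shramov, {\em Fano weighted complete intersections of large codimension}, Sib. Math. J. {\bf 61} (2020), 298--303.

\end{thebibliography}

\end{document}
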